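\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\CC}{\mathscr C}
\newcommand{\RR}{\mathscr R}
\newcommand{\FF}{\mathscr F}
\newcommand{\II}{\mathscr I}
\newcommand{\QQ}{\mathscr Q}
\newcommand{\HH}{\mathfrak H}
\newcommand{\pp}{\mathfrak p}
\newcommand{\dd}{\mathrm d}
\newcommand{\ld}{\mathsf d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sg}{sg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
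\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Rough Sheets of Arbitrary Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chouk and Gubinelli constructed pathwise integrals along a scalar
two-parameter field with H\"older exponents larger than $1/3$. We construct
them for all positive exponents, for any number of parameters and
components, and for integrands of optimal regularity. Every H\"older sheet
can be enhanced so that the Stratonovich change of variables formula holds.
The canonical enhancements of the regularized fractional Brownian sheet
converge exactly when all the Hurst parameters exceed $1/4$.
\end{abstract}

\tableofcontents

\section{Introduction}

In Lyons' theory~\cite{Ly} one can integrate along a path of any positive
H\"older exponent, once finitely many of its iterated integrals are
prescribed. The integral is obtained by sewing together local
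expansions~\cite{Gu}. The prescription is always possible~\cite{LV}, and
for multidimensional fractional Brownian motion smooth approximations
provide it exactly when the Hurst parameter exceeds $1/4$~\cite{CQ}.

\medskip
For fields much less is known. In~\cite{CG} Chouk and Gubinelli introduced
\emph{rough sheets} above a function $x:[0,1]^2\to\R$ with H\"older
exponents $\gamma_1,\gamma_2>1/3$. They extended
$\iint\vp(x)\,\partial_1\partial_2x$ and
$\iint\vp(x)\,\partial_1x\,\partial_2x$ continuously to rough sheets for
$\vp\in C^8_b$, and deduced a Stratonovich formula for the fractional
Brownian sheet with Hurst parameters above $1/3$. Here we prove the
multiparameter version of each of the three one-parameter facts recalled
above.

\medskip
Let $x:[0,1]^n\to\R^d$ be smooth. A \emph{labelled partition} $\omega$ is a
set of pairs $(B,j)$, where the blocks $B$ form a partition of
$\{1,\dots,n\}$ and each block carries one label $j\in\{1,\dots,d\}$. With
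$\partial_B=\prod_{i\in B}\partial_i$, the chain rule reads
\begin{equation}\label{eq:chain}
\partial_1\cdots\partial_n\,\vp(x)=\sum_\omega\vp_\omega(x)\,\partial^\omega x,
\qquad
\partial^\omega x=\prod_{(B,j)\in\omega}\partial_Bx^j,
\qquad
\vp_\omega=\Big(\prod_{(B,j)\in\omega}\partial_j\Big)\vp .
\end{equation}
For $n=2$ and $d=1$ the $\partial^\omega x$ are the two integrators
of~\cite{CG}. Our main result is the following. The H\"older spaces
$\CC_1^\gamma$, $\CC_2^\gamma$ and the rectangular increment $\delta$ are
defined in Sec.~\ref{sec:incr}.

\begin{theorem}\label{th:main}
Let $n\ge2$, $d\ge1$, $\gamma\in(0,1)^n$ and
\[
r>r_\gamma:=\sum_{i=1}^n\Big(\frac1{\gamma_i}-1\Big).
\]
There are a complete metric space $\RR^\gamma$ of rough sheets and
continuous maps $\II_\omega:C^r_b(\R^d)\times\RR^\gamma\to\CC_2^\gamma$,
given by limits of compensated Riemann sums, with the following properties.
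\begin{enumerate}
\item[(i)] Every smooth $x$ has a canonical lift $\X\in\RR^\gamma$, and
$\II_\omega(\vp,\X)_R=\int_R\vp(x)\,\partial^\omega x$ for every box $R$.
\item[(ii)] For every rough sheet $\X$ above $x$ and every
$\vp\in C_b^{r+n}(\R^d)$,
\begin{equation}\label{eq:strato}
\delta\vp(x)=\sum_\omega\II_\omega(\vp_\omega,\X).
\end{equation}
\item[(iii)] If no $1/\gamma_i$ is an integer, there is a rough sheet above
every $x\in\CC_1^\gamma$. In particular a fractional Brownian sheet with
arbitrary Hurst parameters can be enhanced so that~\eqref{eq:strato} holds.
\item[(iv)] If $x$ is a fractional Brownian sheet with Hurst parameters
$H_i>\gamma_i>1/4$, the canonical lifts of its
regularizations~\eqref{eq:reg} converge in $L^p(\Omega;\RR^\gamma)$ for all
$p<\infty$. The limit does not depend on the cutoff.
\end{enumerate}
Both thresholds are sharp. For $r<r_\gamma$ there is no family of
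continuous maps satisfying~(i). If some $H_i\le1/4$, there is
$\vp\in C_b^\infty$ for which the regularized integrals are not tight, even
after subtraction of constants.
\end{theorem}

In the setting of~\cite{CG} we have $r_\gamma<4$, so $C^8_b$ is replaced by
$C^4_b$, and by $C_b^{2+\eps}$ for the Brownian sheet. Our space
$\RR^\gamma$ is not the one used there. For the fractional Brownian sheet
the two integrals nevertheless agree when both are defined, since they are
limits of the same approximations.

\medskip
Chouk and Tindel~\cite{CT} compared the integrals of~\cite{CG} with
Skorohod integrals, again above $1/3$, and noted that no Riemann sum
representation was available. The closest recent work is that of Hakiki and
Tindel~\cite{HT}. They simplify the theory and obtain Riemann sums when
$\gamma_1>1/3$ and $\gamma_2>1/2$, and they point out that the method
of~\cite{CG} seems hard to carry below $1/3$. Like them, we expand by
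Taylor's formula before sewing. The new point is the choice of the
expansion. We expand along the multi-affine interpolation of the sheet,
separately in each interpolation parameter. The result can be sewn
directly, without the boundary integrals of~\cite{CG}.

Arbitrary exponents have been reached for other integrals. Cass and
Pei~\cite{CP}, extending~\cite{GH}, integrate against a product of two
one-parameter rough paths. Lee's rough surfaces~\cite{Lee} concern surface
holonomy, which is built on the forms $\dd x^j\wedge\dd x^k$. Skorohod-type
formulas are known for small Hurst parameters~\cite{TV}, but they are not
pathwise. We do not treat general controlled integrands, nor the nonlinear
wave equation which motivated~\cite{CG}.

\medskip\noindent
\textbf{Plan.} Sec.~\ref{sec:alg} recalls multiparameter sewing. In
Sec.~\ref{sec:analysis} we define rough sheets, construct the integrals,
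and prove (i), (ii) and the optimality of $r_\gamma$. Sec.~\ref{sec:ext}
proves (iii). Sec.~\ref{sec:fbs} proves (iv) and the optimality of $1/4$.

\section{Algebraic integration in $n$ dimensions}\label{sec:alg}

We fix $n\ge2$, $d\ge1$ and $\gamma\in(0,1)^n$, and set
$N_i=\lfloor1/\gamma_i\rfloor$ and $|N|=\sum_iN_i$. Thus
\begin{equation}\label{eq:N}
N_i-1\le1/\gamma_i-1<N_i .
\end{equation}

\subsection{Increments}\label{sec:incr}

A \emph{box} is a set $R=[s,t]=\prod_iR_i\subset[0,1]^n$ with
$R_i=[s_i,t_i]$ and $h_i:=t_i-s_i>0$. Let $e_v$ denote evaluation at
$v\in[0,1]$. If $a_1,\dots,a_n$ are linear combinations of evaluations,
$x(a_1,\dots,a_n)$ is the result of applying $a_i$ to the $i$-th variable
of $x$, for each $i$. The rectangular increment is
$\delta x_R=x(e_{t_1}-e_{s_1},\dots,e_{t_n}-e_{s_n})$.

In direction $i$, give $e_v$ the weight $1$ and $e_{v'}-e_v$ the weight
$|v'-v|^{\gamma_i}$. Let $\|x\|_\gamma$ be the supremum of
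$|x^j(a_1,\dots,a_n)|$ divided by the product of the weights, over all $j$
and all $a_i$ of these two types. The space $\CC_1^\gamma$ consists of the
$x:[0,1]^n\to\R^d$ with $\|x\|_\gamma<\infty$.

An \emph{increment} is a real function $A$ of a box, and $\CC_2^\gamma$ is
the space of increments with
$\|A\|_\gamma=\sup_R|A_R|/\prod_ih_i^{\gamma_i}<\infty$. A point
$u_i\in(s_i,t_i)$ cuts $R$ into two boxes $R'$ and $R''$, and we put
$\delta_iA=A_R-A_{R'}-A_{R''}$. For $\theta\subset\{1,\dots,n\}$ let
$\delta_\theta=\prod_{i\in\theta}\delta_i$. We call $A$ \emph{additive} if
$\delta_iA=0$ for all $i$. A \emph{grid} on $R$ is a product
$\Pi=\Pi_1\times\dots\times\Pi_n$ of partitions of its sides. Its mesh is
$|\Pi|=\max_i|\Pi_i|$.

\subsection{Abstract integration}

The following form of the sewing lemma is known: see~\cite{CG} for $n=2$
and~\cite{Har} for general $n$. We recall a proof based on Young's
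argument~\cite{Yo}.

\begin{proposition}\label{prop:sew}
Let $\mu_1,\dots,\mu_n>1$. Assume that for all boxes, all cutting points
and all $\theta\subset\{1,\dots,n\}$, including $\theta=\emptyset$,
\begin{equation}\label{eq:sew}
|\delta_\theta A|\le K\prod_{i\in\theta}h_i^{\mu_i}\prod_{i\notin\theta}h_i^{\gamma_i}.
\end{equation}
Then $\lim_{|\Pi|\to0}\sum_{Q\in\Pi}A_Q$, taken over grids on $R$, exists.
It defines an additive element of $\CC_2^\gamma$ with norm at most
$C_\mu K$.
\end{proposition}

\begin{proof}
Extend $A$ multilinearly to formal combinations of intervals in each
direction. In direction $i$, call $[s,t]-[s,u]-[u,t]$ a \emph{defect} of
cost $(t-s)^{\mu_i}$. A partition of an interval $I$ into $k\ge2$ pieces
has two adjacent pieces of total length at most $2|I|/(k-1)$. By merging
such pieces successively, we write $I$ minus the sum of its pieces as a sum
of defects of total cost $\lesssim|I|^{\mu_i}$. Doing so in every direction
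and using~\eqref{eq:sew},
\[
\Big|\sum_{Q\in\Pi}A_Q\Big|\lesssim K\prod_i(h_i^{\gamma_i}+h_i^{\mu_i})
\lesssim K\prod_ih_i^{\gamma_i}.
\]
Refining $\Pi_i$ changes the sum of its pieces by defects of total cost
$\lesssim\sum_{J\in\Pi_i}|J|^{\mu_i}$. Treating the other directions as
before, the Riemann sum changes by $O(K|\Pi_i|^{\mu_i-1})$. Two grids have
a common refinement, so the sums are Cauchy. Additivity follows by using
grids which contain the cutting point.
\end{proof}

\section{Analysis of a multiparameter integral}\label{sec:analysis}

To see which expansion is needed, take $n=2$, $d=1$ and a base point $z$.
Write $x_v=x_z+a+b+c$, where $a$ and $b$ are the increments from $z$ in the
two directions and $c$ is the rectangular increment. Consider
\[
\vp(x_z+\tau_1a+\tau_2b+\tau_1\tau_2c),\qquad\tau\in[0,1]^2 .
\]
Each derivative in $\tau_i$ gains a factor $|v_i-z_i|^{\gamma_i}$, whatever
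the other side length is. Moreover, at $\tau_i=1$ the function does not
depend on $z_i$. These two facts will give~\eqref{eq:sew}. When
$N_1=N_2=2$ we expand to first order in each $\tau_i$, and so replace
$\vp(x_v)$ by $\vp(x_z)+\vp'(x_z)(a+b+c)+\vp''(x_z)\,ab$. A rough sheet
must therefore prescribe the integrals of products of values of $x$ in
which some variables are frozen.

\subsection{Rough sheet}

As in the models of~\cite{Hai}, we encode these data by linear maps on a
space of symbols. Let $V$ be the vector space whose basis consists of the
\emph{letters} $e_v$ ($v\in[0,1]$), $\bullet$ and $\ld$. Consider the
polynomial algebra in the commuting \emph{symbols} $X^j(a_1,\dots,a_n)$,
where $1\le j\le d$ and the $a_i$ are letters. The notation is extended
multilinearly to $a_i\in V$. The symbols
$X^j(e_z):=X^j(e_{z_1},\dots,e_{z_n})$ are called \emph{frozen}. The $i$-th
\emph{column} of a monomial
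\begin{equation}\label{eq:M}
M=\prod_{k=1}^mX^{j_k}(a_1^k,\dots,a_n^k)
\end{equation}
is $a_i=(a_i^1,\dots,a_i^m)$.

A polynomial $P$ and a smooth $x$ define a function $P^x(v)$ of
$v\in[0,1]^n$. In the $i$-th slot of a symbol, $e_s$ evaluates the $i$-th
variable of $x^j$ at $s$, the letter $\bullet$ evaluates it at $v_i$, and
$\ld$ differentiates at $v_i$. If $\ld$ does not occur in $P$, this makes
sense for any $x$.

Let $\FF$ be spanned by the monomials in letters whose $i$-th column
contains exactly one $\ld$ and at most $N_i-1$ letters $\bullet$, for every
$i$. Let $\FF_0$ be spanned by those whose $i$-th column contains no $\ld$
and at most $N_i$ letters $\bullet$, for every $i$. Let $D_i$ be the
derivation which acts on the $i$-th slot of a symbol by
$\bullet\mapsto\ld$, $e_v\mapsto0$, $\ld\mapsto0$. Then $D=D_1\cdots D_n$
maps $\FF_0$ into $\FF$.

A column in direction $i$ is \emph{centered} for $I=[s,t]$ if it consists
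of one entry $\ld$, of $l-1$ entries $\bullet-e_s$ with $1\le l\le N_i$,
and of any number of entries $e_v$ or $e_{v'}-e_v$ with $v<v'$. Its weight
is
\[
w_{\gamma_i}(I,a)=|I|^{l\gamma_i}\prod|v'-v|^{\gamma_i},
\]
where the product runs over the entries $e_{v'}-e_v$. A monomial $M$ is
centered for a box $R$ if it has at most $|N|$ factors and each column
$a_i$ is centered for $R_i$. We then put
$w_\gamma(R,M)=\prod_iw_{\gamma_i}(R_i,a_i)$.

\begin{definition}\label{def:rs}
A \emph{rough sheet} $\X$ above $x\in\CC_1^\gamma$ consists of $x$ and of
linear forms $\X_R:\FF\to\R$, indexed by boxes, such that
\begin{enumerate}
\item[(R1)] $R\mapsto\X_R(P)$ is additive for every $P\in\FF$;
\item[(R2)] $\X_R(X^j(e_z)P)=x^j_z\,\X_R(P)$ for every frozen symbol and
every $P\in\FF$;
\item[(R3)] $\X_R(DU)=(\delta U^x)_R$ for every $U\in\FF_0$;
\item[(R4)] $\|\X\|_\gamma:=\|x\|_\gamma+\sup|\X_R(M)|/w_\gamma(R,M)<\infty$,
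where the supremum is over all boxes $R$ and all $M$ centered for $R$.
\end{enumerate}
The set of rough sheets, with the distance $\|\X-\tilde\X\|_\gamma$, is
denoted by $\RR^\gamma$.
\end{definition}

By (R2), $\X$ is determined by $x$ and by its values on monomials in
letters without frozen factors. These have at most $|N|$ factors, so a
rough sheet amounts to finitely many functions of finitely many real
variables. They are also combinations of centered monomials, because
$\bullet=(\bullet-e_s)+e_s$. Hence the distance separates points, and along
a Cauchy sequence every $\X_R(P)$ converges. The relations (R1)--(R3) pass
to the limit, so $\RR^\gamma$ is complete.

The \emph{canonical lift} of a smooth $x$ is $\X_R(P)=\int_RP^x(v)\,\dd v$.
Properties (R1), (R2) and (R4) are clear, and (R3) follows from
$(DU)^x=\partial_1\cdots\partial_nU^x$.

\begin{remark}
For $n=2$, $d=1$ and $N=(2,2)$, the objects $A^\omega$, $C^{xx}$ and
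$D_1^{xx}$ of~\cite{CG} correspond to the monomials
$X(\ld,\bullet)X(\bullet,\ld)$,
$X(\bullet-e_{s_1},\bullet-e_{s_2})X(\ld,\ld)$ and
$X(e_{v'}-e_v,\bullet-e_{s_2})X(\ld,\ld)$. Relations of Chen type follow
from linearity, (R1) and (R2).
\end{remark}

By (R2), $\X_R(P)$ is unchanged if the frozen symbols in $P$ are replaced
by the corresponding values of $x$. We use this substitution to define
$\X_R$ on combinations of elements of $\FF$ whose coefficients are
arbitrary functions of finitely many frozen symbols.

\subsection{Construction of the integral}

For $z\in[0,1]^n$, $\tau\in[0,1]^n$ and $B\subset\{1,\dots,n\}$ put
\[
X^j_B(z,\tau)=X^j(a_1,\dots,a_n),\qquad
a_i=\begin{cases}\ld&i\in B,\\ e_{z_i}+\tau_i(\bullet-e_{z_i})&i\notin B.\end{cases}
\]
Fix a labelled partition $\omega$. We regard the finitely many symbols
involved as independent real variables, and define the function
\[
\Psi_z(\tau)=\vp\big(X_\emptyset(z,\tau)\big)\prod_{(B,j)\in\omega}X^j_B(z,\tau).
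\]
For a function $g$ of $\tau$ let
\[
E_ig=g|_{\tau_i=1},\qquad
T_ig=\sum_{k=0}^{N_i-1}\frac1{k!}\,\partial_{\tau_i}^kg|_{\tau_i=0}.
\]
The local expansion and the associated increment are
\begin{equation}\label{eq:germ}
P_z=T_1\cdots T_n\Psi_z,\qquad A^\omega(\vp,\X)_{[s,t]}=\X_{[s,t]}(P_s).
\end{equation}
Each derivative in $\tau_i$ produces one entry $\bullet-e_{z_i}$. Hence
$P_z$ is a finite combination of terms $\partial^\alpha\vp(X(e_z))\,M$,
where $|\alpha|\le|N|-n$ and $M$ is centered for the boxes with lower
corner $z$. So~\eqref{eq:germ} makes sense for $\vp\in C^{|N|-n}$, and
$|N|-n\le r_\gamma$ by~\eqref{eq:N}.

The next proposition is the main estimate. We write $C_L$ for constants
which grow at most polynomially in $L$.

\begin{proposition}\label{prop:key}
Let $\rho_i\in(1/\gamma_i-1,N_i]$, $\rho=\sum_i\rho_i$ and
$\mu_i=\gamma_i(1+\rho_i)>1$. Let $\lambda\ge1$, and let $\vp$ be smooth
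with $\|\partial^\alpha\vp\|_\infty\le\lambda^{|\alpha|}$ for
$|\alpha|\le|N|+1$. If $\|\X\|_\gamma,\|\tilde\X\|_\gamma\le L$, then
$A^\omega(\vp,\X)$ satisfies~\eqref{eq:sew} with $K=C_L\lambda^\rho$, and
$A^\omega(\vp,\X)-A^\omega(\vp,\tilde\X)$ satisfies it with
$K=C_L\lambda^{\rho+1}\|\X-\tilde\X\|_\gamma$.
\end{proposition}

\begin{proof}
Fix $R=[s,t]$, a set $\theta$ and cutting points $u_i$ for $i\in\theta$.
Put $u_i=s_i$ for $i\notin\theta$. Let $Z=\prod_i\{s_i,u_i\}$ and
$\sg(z)=(-1)^{\#\{i:\,z_i\ne s_i\}}$. In a single direction, (R1) gives
\[
\X_{[s,t]}(P_s)-\X_{[s,u]}(P_s)-\X_{[u,t]}(P_u)=\X_{[u,t]}(P_s-P_u).
\]
Applying this in each direction of $\theta$, we obtain
\begin{equation}\label{eq:G}
\delta_\theta A^\omega(\vp,\X)=\X_{[u,t]}(G),\qquad G=\sum_{z\in Z}\sg(z)P_z .
\end{equation}
We first bound $G$ as a function of real variables, and then deduce bounds
on its coefficients.

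\paragraph{Step 1: Rescaling.}
Let $\sigma_i=h_i^{\gamma_i}\le1$. In direction $i$ replace the letters
$e_{u_i},e_{s_i},\bullet,\ld$ by the basis
\[
b_i^0=e_{u_i},\qquad b_i^1=\sigma_i^{-1}(e_{u_i}-e_{s_i}),\qquad
b_i^2=\sigma_i^{-1}(\bullet-e_{u_i}),\qquad b_i^3=\sigma_i^{-1}\ld,
\]
omitting $b_i^1$ if $i\notin\theta$. The elements
$X^j(b_1^{k_1},\dots,b_n^{k_n})$ form new linear coordinates $Y=(Y',Y'')$,
where $Y'$ collects those with all $k_i\in\{0,1\}$. The coordinates $Y'$
are combinations of frozen symbols. Their values $y'$ and $\tilde y'$ under
$x$ and $\tilde x$ satisfy
\begin{equation}\label{eq:y}
|y'|_\infty,\ |\tilde y'|_\infty\le L,\qquad
|y'-\tilde y'|_\infty\le\|x-\tilde x\|_\gamma .
\end{equation}
For $z\in Z$ we have $\ld=\sigma_ib_i^3$ and
\[
e_{z_i}+\tau_i(\bullet-e_{z_i})
=b_i^0+\sigma_i\tau_i\,b_i^2-\sigma_i(1-\tau_i)\mathbf 1_{z_i\ne u_i}\,b_i^1 .
\]
Thus $\partial_\tau^kX_B^j(z,\tau)$ is linear in $Y$, with coefficients
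bounded by $\prod_{i\in B}\sigma_i\prod_i\sigma_i^{k_i}$. The blocks of
$\omega$ partition $\{1,\dots,n\}$, so the chain rule gives
\begin{equation}\label{eq:Psi}
|\partial_\tau^k\Psi_z|+\lambda^{-1}|\nabla_Y\partial_\tau^k\Psi_z|
\le C_L\prod_i\sigma_i(\lambda\sigma_i)^{k_i}
\end{equation}
whenever $k_i\le N_i$ for all $i$, $\tau\in[0,1]^n$ and
$|Y|_\infty\le1+L$.

\paragraph{Step 2: Cancellation.}
The function $E_i\Psi_z$ does not depend on $z_i$. For $i\in\theta$, any
term containing $E_i$ therefore cancels in the signed sum over $Z$. Hence
\[
G=\sum_{z\in Z}\sg(z)\prod_{i\in\theta}(T_i-E_i)\prod_{i\notin\theta}T_i\;\Psi_z .
\]
By Taylor's formula, $(T_i-E_i)g$ is the integral of
$\partial_{\tau_i}^{N_i}g$ against a fixed finite signed measure on
$[0,1]$. It is also the integral of $\partial_{\tau_i}^{N_i-1}g$ against
another such measure. For $i\in\theta$ we use the first representation if
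$\lambda\sigma_i\le1$, and the second otherwise. As
$N_i-1\le\rho_i\le N_i$, the factor $(\lambda\sigma_i)^{k_i}$
in~\eqref{eq:Psi} is at most $(\lambda\sigma_i)^{\rho_i}$ in both cases.
For $i\notin\theta$ only $k_i\le N_i-1$ occur, and the factor is at most
$\lambda^{\rho_i}$. We conclude that for $|Y|_\infty\le1+L$,
\begin{equation}\label{eq:Gbound}
|G|+\lambda^{-1}|\nabla_YG|\le C_L\lambda^\rho
\prod_{i\in\theta}h_i^{\mu_i}\prod_{i\notin\theta}h_i^{\gamma_i}.
\end{equation}

\paragraph{Step 3: Coefficients.}
By the form of $P_z$ we can write $G=\sum_Mg_M(Y')\,M$. Here $M$ runs over
the distinct monomials in $Y''$ whose $i$-th column contains exactly one
$b_i^3$ and at most $N_i-1$ entries $b_i^2$. Each factor of $M$ contains
some $b_i^2$ or $b_i^3$, so $M$ has at most $|N|$ factors. It is thus a
multiple of a monomial centered for $[u,t]$, and the normalization by the
$\sigma_i$ gives
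\begin{equation}\label{eq:XM}
|\X_{[u,t]}(M)|,\ |\tilde\X_{[u,t]}(M)|\le L,\qquad
|\X_{[u,t]}(M)-\tilde\X_{[u,t]}(M)|\le\|\X-\tilde\X\|_\gamma .
\end{equation}
For polynomials of bounded degree in a bounded number of variables, the
coefficients are controlled by the supremum on the unit cube. Apply this to
$G(Y',\cdot)$ and to $\nabla_{Y'}G(Y',\cdot)$. It shows that
$|g_M|+\lambda^{-1}|\nabla g_M|$ also obeys the bound~\eqref{eq:Gbound} for
$|Y'|_\infty\le L$. Finally
$\X_{[u,t]}(G)=\sum_Mg_M(y')\,\X_{[u,t]}(M)$, and likewise for $\tilde\X$.
Both claims now follow from~\eqref{eq:G}, \eqref{eq:y} and~\eqref{eq:XM}.
\end{proof}

\begin{theorem}\label{th:int}
Let $r>r_\gamma$, $\vp\in C_b^r(\R^d)$ and $\X\in\RR^\gamma$. The limit
\begin{equation}\label{eq:riemann}
\II_\omega(\vp,\X)_R=\lim_{|\Pi|\to0}\sum_{Q\in\Pi}A^\omega(\vp,\X)_Q
\end{equation}
over grids on $R$ exists and is additive. If $\kappa\in(0,1]$,
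$\kappa<r-r_\gamma$ and $\|\X\|_\gamma,\|\tilde\X\|_\gamma\le L$, then
\begin{equation}\label{eq:cont}
\|\II_\omega(\vp,\X)\|_\gamma\le C_L\|\vp\|_{C_b^r},\qquad
\|\II_\omega(\vp,\X)-\II_\omega(\vp,\tilde\X)\|_\gamma
\le C_L\|\vp\|_{C_b^r}\|\X-\tilde\X\|_\gamma^\kappa .
\end{equation}
For the canonical lift of a smooth $x$, the limit is
$\int_R\vp(x)\,\partial^\omega x$.
\end{theorem}

\begin{proof}
Choose the $\rho_i$ of Proposition~\ref{prop:key} so that
$\rho+\kappa<r$. The Littlewood--Paley decomposition
$\vp=\sum_{q\ge0}\Delta_q\vp$ satisfies
$\|\partial^\alpha\Delta_q\vp\|_\infty\lesssim_\alpha2^{q(|\alpha|-r)}\|\vp\|_{C_b^r}$.
It converges in $C_b^{|N|-n}$, so
$A^\omega(\vp,\X)=\sum_qA^\omega(\Delta_q\vp,\X)$. Apply
Proposition~\ref{prop:key} to each term with $\lambda=2^q$. Then
$A^\omega(\vp,\X)$ and $A^\omega(\vp,\X)-A^\omega(\vp,\tilde\X)$
satisfy~\eqref{eq:sew} with $K$ equal to $C_L\|\vp\|_{C^r_b}$ times,
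respectively,
\[
\sum_q2^{q(\rho-r)}\lesssim1\qquad\text{and}\qquad
\sum_q2^{q(\rho-r)}\min\big(1,2^q\|\X-\tilde\X\|_\gamma\big)
\lesssim\|\X-\tilde\X\|_\gamma^\kappa .
\]
Proposition~\ref{prop:sew} gives~\eqref{eq:riemann} and~\eqref{eq:cont}.

If $x$ is smooth and $Q$ has lower corner $z$, then
$A^\omega(\vp,\X)_Q=\int_QP_z^x$. Every term of $P_z$ other than
$\Psi_z(0)$ contains an entry $\bullet-e_{z_i}$. So
$P_z^x(v)-\vp(x_v)\,\partial^\omega x_v\to0$ uniformly as $|v-z|\to0$,
which proves the last claim.
\end{proof}

Since $\II_\omega$ is linear in $\vp$, \eqref{eq:cont} gives joint
continuity. This proves Theorem~\ref{th:main}(i).

\subsection{Change of variables}

Property (R3) has not been used so far. Its role is to give the following
result, which is Theorem~\ref{th:main}(ii).

\begin{theorem}\label{th:cov}
Formula~\eqref{eq:strato} holds for all $\X\in\RR^\gamma$ and
$\vp\in C_b^{r+n}(\R^d)$ with $r>r_\gamma$.
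\end{theorem}

\begin{proof}
The series $\sum_q\Delta_q\vp$ converges in $C_b^{r'+n}$ for
$r_\gamma<r'<r$, so by~\eqref{eq:cont} we may assume $\vp\in C_b^\infty$.
Define $\hat T_i$ like $T_i$, with the sum extended to $k=N_i$. Then
$\hat T_i(\tau_ig)=T_ig$. Put
\[
\Phi_z(\tau)=\vp(X_\emptyset(z,\tau)),\qquad U_z=\hat T_1\cdots\hat T_n\Phi_z .
\]
Once its coefficients are evaluated at $x_z$, the expression $U_z$ belongs
to $\FF_0$.

Each $D_i$ acts as a linear vector field on functions of the symbols. It
kills the frozen symbols and commutes with the $\hat T_k$. Moreover
$D_iX_B^j(z,\tau)=\tau_iX^j_{B\cup\{i\}}(z,\tau)$ for $i\notin B$. As
in~\eqref{eq:chain}, it follows that
\[
D\Phi_z=\tau_1\cdots\tau_n\sum_\omega\vp_\omega(X_\emptyset(z,\tau))
\prod_{(B,j)\in\omega}X_B^j(z,\tau).
\]
Apply $\hat T_1\cdots\hat T_n$ and then (R3). For a box $Q$ with lower
corner $z$ we get
\begin{equation}\label{eq:exact}
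\sum_\omega A^\omega(\vp_\omega,\X)_Q=\X_Q(DU_z)=(\delta U_z^x)_Q .
\end{equation}

Write $\Phi_z^x(\tau,v)=\vp\big(X_\emptyset(z,\tau)^x(v)\big)$. Then
$U_z^x(v)=\sum_\theta W_\theta(z,v)$, where
\[
W_\theta(z,v)=\prod_{i\in\theta}(\hat T_i-E_i)\prod_{i\notin\theta}E_i\;\Phi_z^x(\cdot,v).
\]
We have $W_\emptyset(z,v)=\vp(x_v)$, and $W_\theta$ does not depend on
$z_i$ for $i\notin\theta$. Since $x\in\CC_1^\gamma$, we also have
$|\partial_\tau^k\Phi_z^x|\lesssim\prod_i|v_i-z_i|^{k_i\gamma_i}$. Taylor's
formula then gives
$|W_\theta(z,v)|\lesssim\prod_{i\in\theta}|v_i-z_i|^{(N_i+1)\gamma_i}$.

Now sum~\eqref{eq:exact} over a grid $\Pi$ on $R$. The term
$\theta=\emptyset$ contributes $\delta\vp(x)_R$. For $\theta\ne\emptyset$
the sum telescopes in the directions outside $\theta$, so it is bounded by
a constant times
$\prod_{i\in\theta}\sum_{J\in\Pi_i}|J|^{(N_i+1)\gamma_i}$. This tends to
zero with the mesh, because $(N_i+1)\gamma_i>1$.
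\end{proof}

\begin{remark}
The sums in~\eqref{eq:riemann} only involve $\vp$ near the range of $x$.
Hence~\eqref{eq:riemann} and~\eqref{eq:strato} remain valid without any
growth condition on $\vp$.
\end{remark}

\subsection{Optimality of the regularity}

It is enough to treat $d=1$, since further components can be set to zero.

\begin{proposition}\label{prop:sharp}
Let $0<r<r_\gamma$. There are $\vp\in C_b^r(\R)$ and a sequence of smooth
scalar sheets $x^\lambda$ whose canonical lifts tend to $0$ in
$\RR^\gamma$, while
$\int_{[0,1]^n}\vp(x^\lambda)\,\partial_1\cdots\partial_nx^\lambda$ is
unbounded.
\end{proposition}

\begin{proof}
Fix an integer $k_*>\max_iN_i$. For integers $\lambda\ge3$ let
$m_i=\lceil\lambda^{1/\gamma_i}\rceil$ and
\[
f_i(u)=\frac{\cos(2\pi m_iu)}\lambda,\qquad
g_i(u)=\frac{\sin(2\pi k_*m_iu)}\lambda,\qquad
y_v=\sum_if_i(v_i)+\prod_ig_i(v_i).
\]
We claim that the canonical lift of $y$ is bounded in $\RR^\gamma$,
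uniformly in $\lambda$. The sheet $y$ is a sum of $n+1$ tensor products of
the functions $1,f_i,g_i$, whose $\gamma_i$-H\"older norms are bounded. The
integral of a centered monomial is therefore a finite sum of products of
one-dimensional integrals, and it suffices to prove
\begin{equation}\label{eq:loop}
\Big|\int_s^t\prod_{k<l}(p_k(u)-p_k(s))\,\dd p_l(u)\Big|\lesssim(t-s)^{l\gamma_i},
\qquad p_k\in\{f_i,g_i\},\quad l\le N_i .
\end{equation}
The integrand is a combination of $f_i^ag_i^b\,\dd f_i$ and
$f_i^ag_i^b\,\dd g_i$ with $a+1<k_*$. In the variable $2\pi m_iu$, the
frequencies of $f_i^a$ and $f_i^af_i'$ have modulus less than $k_*$, while
those of $g_i^b$ and $g_i^bg_i'$ are multiples of $k_*$. Also $f_i^af_i'$
and $g_i^bg_i'$ have mean zero. So the integral over a full period
vanishes, and we may assume $t-s\le1/m_i$. The left side
of~\eqref{eq:loop} is then
$\lesssim(m_i(t-s)/\lambda)^l\lesssim(t-s)^{l\gamma_i}$. This proves the
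claim.

As $n\ge2$, we have $\partial_1\cdots\partial_ny=\prod_ig_i'$, and
\[
\int_{[0,1]^n}\exp(\ii\lambda y)\,\partial_1\cdots\partial_ny
=\big(c^n+O(\lambda^{1-n})\big)\prod_i\frac{2\pi k_*m_i}\lambda,
\qquad
c=\frac1{2\pi}\int_0^{2\pi}\exp(\ii\cos\vartheta)\cos(k_*\vartheta)\,\dd\vartheta .
\]
Here $c=\ii^{k_*}J_{k_*}(1)\ne0$, where $J_{k_*}$ is the Bessel function.
So the integral has modulus $\gtrsim\lambda^{r_\gamma}$ for large
$\lambda$.

Put $x^\lambda=y/\log\lambda$. By the claim its lift tends to $0$. The
function $\exp(\ii\lambda\log\lambda\,\cdot)$ has $C_b^r$ norm
$\lesssim(\lambda\log\lambda)^r$. Testing with its real and imaginary
parts, we see that the linear forms
$\vp\mapsto\int\vp(x^\lambda)\,\partial_1\cdots\partial_nx^\lambda$ on
$C_b^r$ have norms $\gtrsim\lambda^{r_\gamma-r}(\log\lambda)^{-1-r}$. These
are unbounded, and the Banach--Steinhaus theorem provides $\vp$.
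\end{proof}

\section{Enhancement of a H\"older sheet}\label{sec:ext}

We now prove an analogue for sheets of the Lyons--Victoir
theorem~\cite{LV}. The rule is that, in each direction, the whole increment
of a product is assigned to the factors of highest frequency. Building
rough paths by ordering frequencies is an idea of Unterberger~\cite{Un},
and Schauder expansions were used for rough integration in~\cite{GIP}. What
matters here is that the rule is multilinear, so it can be applied in all
directions at once.

\begin{theorem}\label{th:ext}
If no $1/\gamma_i$ is an integer, there is a locally Lipschitz map
$\CC_1^\gamma\to\RR^\gamma$ which sends each $x$ to a rough sheet above
$x$.
\end{theorem}

\begin{proof}
Let $(\psi_\nu)$ be the Faber--Schauder system on $[0,1]$. Level $|\nu|=0$
consists of $1$ and $u$. Level $q\ge1$ consists of the tents of height one
on the dyadic intervals of length $2^{1-q}$. Then
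\begin{equation}\label{eq:schauder}
\sum_{|\nu|=q}|\psi_\nu(s)|\le2,\qquad
\sum_{|\nu|=q}|\psi_\nu(t)-\psi_\nu(s)|\lesssim\min(1,2^q|t-s|).
\end{equation}
The coefficient functionals are $e_0$ and $e_1-e_0$ at level $0$. At level
$q\ge1$ they are half differences of two increments over intervals of
length $2^{-q}$. Expanding in each variable, we obtain
\begin{equation}\label{eq:coef}
x^j_v=\sum_{\nu_1,\dots,\nu_n}c^j(\nu_1,\dots,\nu_n)\prod_i\psi_{\nu_i}(v_i),
\qquad|c^j(\nu_1,\dots,\nu_n)|\lesssim\|x\|_\gamma\prod_i2^{-\gamma_i|\nu_i|}.
\end{equation}

\paragraph{Step 1: Definition.}
Let $a=(a^1,\dots,a^m)$ be a column of letters with a single $\ld$, at
position $k_0$. Let $S$ be the set of positions of the letters $\ld$ and
$\bullet$. Given indices $\nu=(\nu^1,\dots,\nu^m)$, let $S^*$ be the set of
$k\in S$ at which $|\nu^k|$ attains its maximum over $S$. For an interval
$I=[s,t]$ put
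\[
\Gamma_I(a,\nu)=\frac{\mathbf 1_{k_0\in S^*}}{\#S^*}\,
\Big[\prod_{k\in S}\psi_{\nu^k}\Big]_s^t\ \prod_{k\notin S}a^k\psi_{\nu^k},
\]
where $[g]_s^t=g(t)-g(s)$, and extend $\Gamma_I$ multilinearly in $a$. For
a monomial~\eqref{eq:M} in $\FF$ define
\begin{equation}\label{eq:lift}
\X_R(M)=\sum_{(\nu_i^k)}\ \prod_{k=1}^mc^{j_k}(\nu^k_1,\dots,\nu^k_n)\
\prod_{i=1}^n\Gamma_{R_i}\big(a_i,(\nu_i^1,\dots,\nu_i^m)\big).
\end{equation}
By~\eqref{eq:schauder} and~\eqref{eq:coef} the series converges absolutely.
It does not depend on the order of the factors of $M$, and it clearly
satisfies (R1) and (R2).

Let $U\in\FF_0$ be a monomial in letters. If some column contains no
$\bullet$, both sides of (R3) vanish. Otherwise $DU$ is the sum over all
ways of turning one $\bullet$ of each column into $\ld$. In each column the
factors $\mathbf 1_{k_0\in S^*}/\#S^*$ add up to one over $k_0\in S$. So
$\X_R(DU)$ is the expansion of $(\delta U^x)_R$ given by~\eqref{eq:coef},
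and (R3) holds.

\paragraph{Step 2: Estimation.}
After taking absolute values and using~\eqref{eq:coef}, the
sum~\eqref{eq:lift} factorizes over the directions. For (R4) it thus
suffices to show that, for a column $a$ centered for $I=[s,t]$,
\begin{equation}\label{eq:1d}
\sum_\nu2^{-\gamma_i\sum_k|\nu^k|}\,|\Gamma_I(a,\nu)|\lesssim w_{\gamma_i}(I,a).
\end{equation}
The entries $e_v$ and $e_{v'}-e_v$ factor out. By~\eqref{eq:schauder} they
contribute $O(1)$ and $O(|v'-v|^{\gamma_i})$. We may therefore assume
$a^1=\ld$ and $a^2=\dots=a^l=\bullet-e_s$, with $m=l$.

Fix the levels $q_k=|\nu^k|$, let $q=\min_kq_k$, and write
$\psi_k=\psi_{\nu^k}$. Split $\{2,\dots,l\}$ into $S_-$, $S_0$, $S_+$
according to whether $q_k$ is less than, equal to or greater than $q_1$.
Expand the entries $\bullet-e_s$. Choosing $\bullet$ at a position in $S_+$
gives zero, and the choices at positions in $S_-$ do not affect $S^*$.
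Hence
\[
\Gamma_I(a,\nu)=\sum_{S'\subset S_0}\frac1{1+\#S'}
\prod_{k\in S_+\cup(S_0\setminus S')}(-\psi_k(s))\
\Big[\psi_1\prod_{k\in S'}\psi_k\prod_{k\in S_-}(\psi_k-\psi_k(s))\Big]_s^t .
\]
If $S_-\ne\emptyset$, the function in brackets vanishes at $s$, and its
value at $t$ contains a factor $\psi_k(t)-\psi_k(s)$ of level $q$. If
$S_-=\emptyset$, it is a product of functions of level $q$. In both
cases~\eqref{eq:schauder} shows that the sum of $|\Gamma_I(a,\nu)|$ over
the $\nu$ with the given levels is $\lesssim\min(1,2^q|I|)$. The left side
of~\eqref{eq:1d} is therefore at most a constant times
\[
\sum_{q\ge0}2^{-l\gamma_iq}\min(1,2^q|I|)\lesssim|I|^{l\gamma_i},
\]
where we used $l\gamma_i\le N_i\gamma_i<1$. This proves (R4).

The same estimate shows that~\eqref{eq:lift} is a bounded multilinear
expression in $m\le|N|$ copies of $x$. Hence the map is locally Lipschitz.
\end{proof}

A fractional Brownian sheet belongs almost surely to $\CC_1^\gamma$
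whenever $\gamma_i<H_i$ for all $i$ (see~\eqref{eq:xconv}). So
Theorem~\ref{th:main}(iii) follows. The lift~\eqref{eq:lift} depends on the
basis, and in general it differs from the canonical one when $x$ is smooth.

\section{Enhancement of the fractional Brownian sheet}\label{sec:fbs}

Let $H\in(0,1)^n$. The fractional Brownian sheet is the centered Gaussian
field $x=(x^1,\dots,x^d)$ with independent components and
\[
\E[x_s^jx_t^j]=\prod_i\tfrac12\big(s_i^{2H_i}+t_i^{2H_i}-|t_i-s_i|^{2H_i}\big).
\]
As in~\cite{CG} we use its harmonizable representation. Let $\HH$ be the
real Hilbert space of the $g\in L^2(\R;\mathbb C)$ with
$g(-\xi)=\overline{g(\xi)}$, and let $W^1,\dots,W^d$ be independent
isonormal processes on $\HH^{\otimes n}$. With suitable constants
$c_{H_i}$,
\[
x^j_v=W^j(f^1_{v_1}\otimes\dots\otimes f^n_{v_n}),\qquad
f^i_u(\xi)=c_{H_i}\frac{e^{\ii u\xi}-1}{|\xi|^{H_i+1/2}} .
\]
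Write $\jb\xi=1+|\xi|$. A \emph{cutoff} is a real even measurable function
$\chi$ with $|\chi(\xi)-1|\lesssim|\xi|$ and
$|\chi(\xi)|\lesssim_k\jb\xi^{-k}$ for all $k$. Examples are
$\mathbf 1_{[-1,1]}$, which is the choice of~\cite{CG}, and the Fourier
transform of any even smooth mollifier. For $\eps\in(0,1]$ put
\begin{equation}\label{eq:reg}
x^{\eps,j}_v=W^j(f^{1,\eps}_{v_1}\otimes\dots\otimes f^{n,\eps}_{v_n}),\qquad
f^{i,\eps}_u(\xi)=\chi(\eps\xi)f^i_u(\xi).
\end{equation}
This field is smooth, and we denote its canonical lift by $\X^\eps$. The
canonical lift is continuous from $C^\infty$ to $\RR^\gamma$, so $\X^\eps$
is measurable and takes values in a separable subset.

\begin{theorem}\label{th:fbs}
Let $1/4<\gamma_i<H_i$ for all $i$, and let
$0<\kappa<\min_i(H_i-\gamma_i)$. There is a random rough sheet $\X$ above
$x$, the same for all cutoffs, such that for all $p<\infty$
\[
\E\|\X\|_\gamma^p<\infty,\qquad\E\|\X^\eps-\X\|_\gamma^p\lesssim\eps^{\kappa p}.
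\]
\end{theorem}

The proof reduces every monomial to one estimate in a single parameter. For
a set $\pp$ of disjoint pairs in $\{1,\dots,m\}$, possibly empty, put
\[
\tr_\pp(g_1\otimes\dots\otimes g_m)
=\prod_{\{k,k'\}\in\pp}\langle g_k,g_{k'}\rangle\bigotimes_{k\text{ unpaired}}g_k .
\]
On integrals of elementary tensors, $\tr_\pp$ is applied under the integral
sign. All tensor products carry their Hilbert norm.

\begin{lemma}\label{lem:kernel}
Fix a direction and drop it from the notation. Let $0<\kappa<H-1/4$,
$l\in\{1,2,3\}$, $h=t-s>0$ and
\[
K^l=\int_s^t(f^\eps_u-f^\eps_s)^{\otimes(l-1)}\otimes\dd f^\eps_u .
\]
Define $\tilde K^l$ in the same way from a cutoff $\tilde\chi$ and
$\tilde\eps\le\eps$. Then for every $\pp$,
\[
\|\tr_\pp K^l\|\lesssim h^{lH},\qquad
\|\tr_\pp K^l-\tr_\pp\tilde K^l\|\lesssim\eps^\kappa h^{lH-\kappa}.
\]
For $l=1$ it is enough to assume $0<\kappa<H$.
\end{lemma}

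\begin{proof}
Up to a constant and the factor $e^{\ii s\sum_k\xi_k}$, the kernel of $K^l$
is $\QQ_l(h\xi)\prod_k\chi(\eps\xi_k)|\xi_k|^{-H-1/2}$, where
\[
\QQ_l(\xi)=\ii\xi_l\int_0^1e^{\ii u\xi_l}\prod_{k<l}(e^{\ii u\xi_k}-1)\,\dd u .
\]
Expand the factors with $|\xi_k|>1$. The product of the other factors has
$C^1$ norm $\lesssim\prod_{k<l}(1\wedge|\xi_k|)$. One integration by parts
gives
\begin{equation}\label{eq:Q}
|\QQ_l(\xi)|\lesssim\prod_{k\le l}(1\wedge|\xi_k|)
\sum_{S\subset\{1,\dots,l-1\}}\frac{\jb{\xi_l}}{\jb{\xi_l+\sum_{k\in S}\xi_k}} .
\end{equation}
Let $\varpi(\xi)=(1\wedge\xi^2)\jb\xi^{2\kappa}|\xi|^{-1-2H}$, which is
integrable since $\kappa<H<1$. Put
\[
C_k=\int_\R\jb\xi^2\,\varpi(\xi)\,\big(\jb\cdot^{-2}*\varpi^{*k}\big)(\xi)\,\dd\xi,
\qquad k=0,1,2 .
\]
Clearly $C_0<\infty$. Let $\beta=\min(2,1+2H-2\kappa)>1$. The bound
$|g|\lesssim\jb\cdot^{-\beta}$ is preserved by convolution with $\varpi$.
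Indeed $g*\varpi$ is bounded, and for $|\xi|\ge2$ one of the two arguments
in the convolution has modulus at least $|\xi|/2$. Hence
$C_k\lesssim\int\jb\xi^{2-\beta}\varpi$. This is finite if $\beta=2$.
Otherwise the integrand is $O(|\xi|^{-4(H-\kappa)})$ at infinity, and the
integral is finite because $H-\kappa>1/4$.

In the norms of $K^l$ and $\tr_{\{1,2\}}K^3$, rescale all frequencies by
$1/h$. This produces the factor $h^{lH}$. The product of the cutoffs stays
bounded, and
\[
\Big|\prod_k\chi(\eps\xi_k/h)-\prod_k\tilde\chi(\tilde\eps\xi_k/h)\Big|
\lesssim(\eps/h)^\kappa\prod_k\jb{\xi_k}^\kappa .
\]
For $\pp=\emptyset$, \eqref{eq:Q} bounds the remaining integral in both
squared norms by a constant times $\sum_{k<l}C_k$. The kernel of
$\tr_{\{1,2\}}K^3$ is $\int K^3(\eta,-\eta,\xi)\,\dd\eta$. For it the
remaining integral is at most a constant times
\[
\int\varpi(\xi)\Big(\int\varpi(\eta)\Big(1+\frac{\jb\xi}{\jb{\xi+\eta}}\Big)\dd\eta\Big)^2\dd\xi
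\lesssim C_0+C_1,
\]
by the Cauchy--Schwarz inequality. The other traces reduce to these, since
integration by parts gives
\[
\tr_{\{1,2\}}K^2=\tfrac12\|K^1\|^2,\qquad
\tr_{\{1,3\}}K^3=\tr_{\{2,3\}}K^3=\tfrac12\big(\|K^1\|^2K^1-\tr_{\{1,2\}}K^3\big).
\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:fbs}}

Let $\tilde\X$ be the canonical lift associated with a cutoff $\tilde\chi$
and $\tilde\eps\le\eps$, and put $\mathbb D=\X^\eps-\tilde\X$. Note that
$N_i\le3$ and $H_i-\kappa>\gamma_i>1/4$.

\paragraph{Step 1: Estimation.}
We use two standard facts~\cite[Ch.~3--5]{Ja}. The first is Wick's formula,
\[
\prod_kW^{j_k}(g_k)=\sum_\pp\prod_{\{k,k'\}\in\pp}
\mathbf 1_{j_k=j_{k'}}\langle g_k,g_{k'}\rangle\;
{:}\!\!\prod_{k\text{ unpaired}}\!\!W^{j_k}(g_k){:}\;.
\]
The second is that each Wick product extends to a bounded linear map from
the Hilbert tensor product to $L^p(\Omega)$, for every $p<\infty$.

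Let $M$ as in~\eqref{eq:M} be centered for $R$. In $M^{x^\eps}(v)$ each
$g_k$ is a tensor product over the directions. The scalar products and the
unpaired tensor therefore factorize over the directions, and so does the
integral over $R$. This gives
\begin{equation}\label{eq:tensor}
\X^\eps_R(M)=\sum_\pp\mathcal W_\pp\Big(\bigotimes_{i=1}^n\tr_\pp K_i\Big),
\qquad
K_i=\int_{R_i}\bigotimes_{k=1}^m(a_i^kf^{i,\eps})(u)\,\dd u,
\end{equation}
where the $\mathcal W_\pp$ are bounded linear maps into $L^p(\Omega)$ which
do not depend on the cutoff. Here the letters act on $f^{i,\eps}$ as they
do on $x$.

Up to the order of the factors, $K_i$ is the tensor product of some $K^l$
with $l\le3$ and of vectors $f^{i,\eps}_{v'}-f^{i,\eps}_v$ or
$f^{i,\eps}_v=f^{i,\eps}_v-f^{i,\eps}_0$. These vectors are covered by the
case $l=1$ of Lemma~\ref{lem:kernel}. A pair of $\pp$ inside $K^l$ is also
covered by the lemma. Any other pair is a contraction with one of the
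vectors, which is bounded by the Cauchy--Schwarz inequality. Changing one
factor at a time in~\eqref{eq:tensor}, we obtain
\begin{equation}\label{eq:moment}
\|\X^\eps_R(M)\|_{L^p}\lesssim w_H(R,M),\qquad
\|\mathbb D_R(M)\|_{L^p}\lesssim\eps^\kappa\,w_{H-\kappa}(R,M),
\end{equation}
where $w_H$ and $w_{H-\kappa}$ are the weights with exponents $H_i$ and
$H_i-\kappa$.

\paragraph{Step 2: Convergence.}
Call a centered pair $(R,M)$ \emph{dyadic} if the sides of $R$ and the
intervals $[v,v']$ of all entries $e_{v'}-e_v$ are dyadic intervals, and
all entries $e_v$ have $v=0$. We claim that
\begin{equation}\label{eq:chaining}
\sup_{(R,M)}\frac{|\mathbb D_R(M)|}{w_\gamma(R,M)}\lesssim
\sup_{(R,M)\text{ dyadic}}\frac{|\mathbb D_R(M)|}{w_\gamma(R,M)} .
\end{equation}
By continuity we may assume that all points in $(R,M)$ are dyadic
rationals. An interval $I$ with such endpoints splits into finitely many
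dyadic intervals $J$, at most two of each length, so that
$\sum_J|J|^{\gamma_i}\lesssim|I|^{\gamma_i}$.

In direction $i$, split $R_i=[s,t]$ in this way and use additivity. On a
piece $J$ with left end $s'$, write
$\bullet-e_s=(\bullet-e_{s'})+(e_{s'}-e_s)$. Write also
$e_v=e_0+(e_v-e_0)$, and split every difference of evaluations into dyadic
ones. Each entry other than $\ld$ is thereby replaced by a sum whose total
weight is at most a constant times its original weight. The entry $\ld$
receives the weight $|J|^{\gamma_i}$, whose sum over the pieces is
$\lesssim|R_i|^{\gamma_i}$. Doing this in every direction
proves~\eqref{eq:chaining}.

Bound the $p$-th power of the right side of~\eqref{eq:chaining} by the sum
over all dyadic pairs. By~\eqref{eq:moment}, its expectation is at most a
constant times $\eps^{\kappa p}$ times a finite sum of finite products of
the series
\[
\sum_{J\text{ dyadic}}|J|^{p(H_i-\kappa-\gamma_i)} .
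\]
These converge for large $p$. The same argument applies to the quantities
$x^{\eps,j}(a_1,\dots,a_n)$ which define $\|x^\eps\|_\gamma$. There only
the case $l=1$ of the lemma is needed, so that
\begin{equation}\label{eq:xconv}
\sup_\eps\E\|x^\eps\|_\gamma^p<\infty,\qquad
\E\|x^\eps-x\|_\gamma^p\lesssim\eps^{\kappa p}
\end{equation}
for all $H\in(0,1)^n$, whenever $0<\gamma_i<H_i-\kappa$.

We have shown
$\E\|\X^\eps-\tilde\X\|_\gamma^p\lesssim\eps^{\kappa p}$. In the same way
the first bound in~\eqref{eq:moment} gives
$\sup_\eps\E\|\X^\eps\|_\gamma^p<\infty$. Since $\RR^\gamma$ is complete
and $\tilde\chi$ was arbitrary, the theorem follows.\qed

\medskip
This proves Theorem~\ref{th:main}(iv). The constants in~\eqref{eq:cont} are
polynomial in $L$, so H\"older's inequality and Theorem~\ref{th:cov} give
the Stratonovich calculus.

\begin{corollary}
Let $H_i>1/4$ for all $i$ and $r>\sum_i(1/H_i-1)$. Choose
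$\gamma_i\in(1/4,H_i)$ with $r_\gamma<r$. For $\vp\in C_b^r(\R^d)$ and
$p<\infty$,
\[
\int\vp(x^\eps)\,\partial^\omega x^\eps\longrightarrow\II_\omega(\vp,\X)
\qquad\text{in }L^p(\Omega;\CC_2^\gamma).
\]
Outside a single null set, \eqref{eq:strato} holds for all boxes and all
$\vp\in C_b^{r+n}(\R^d)$.
\end{corollary}

\subsection{The case of a Hurst parameter at most $1/4$}

For scalar paths $\int x\,\dd x$ is a function of the endpoints, and no
threshold appears. For scalar sheets this is no longer true. The integral
contains the tensor product of two L\'evy area kernels, and it inherits the
divergence found by Coutin and Qian~\cite{CQ}. The following proposition,
applied to one component of $x$, completes the proof of
Theorem~\ref{th:main}.

\begin{proposition}
Let $d=1$ and $\min_iH_i\le1/4$, and fix a cutoff. There is
$\vp\in C_b^\infty(\R)$ such that, for any constants $c_\eps$, the
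variables
\[
\int_{[0,1]^n}\vp(x^\eps)\,\partial_1\cdots\partial_nx^\eps-c_\eps
\]
are not tight along any sequence $\eps\to0$.
\end{proposition}

\begin{proof}
Say $H_1\le1/4$. Let
$Z^\eps=\int_{[0,1]^n}x^\eps\,\partial_1\cdots\partial_nx^\eps$ and
$K_i=\int_0^1f^{i,\eps}_u\otimes\dd f^{i,\eps}_u$. Then $Z^\eps-\E Z^\eps$
is the double Wiener integral of $\bigotimes_iK_i$. Split each $K_i$ into
its symmetric and antisymmetric parts $K_i^+$ and $K_i^-$. The products
$\bigotimes_iK_i^\pm$ are mutually orthogonal. They are symmetric or
antisymmetric according to the parity of the number of minus signs. Hence
\[
\operatorname{Var}Z^\eps\ge2\,\|K_1^-\|^2\|K_2^-\|^2\prod_{i>2}\|K_i^+\|^2 .
\]
We have $K_i^+=\frac12f_1^{i,\eps}\otimes f_1^{i,\eps}$, whose norm tends
to $1/2$. For the antisymmetric part,
\[
\QQ_2(\xi,\eta)-\QQ_2(\eta,\xi)
=\ii(\eta-\xi)\int_0^1e^{\ii u(\xi+\eta)}\dd u+e^{\ii\xi}-e^{\ii\eta}.
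\]
This has modulus at least $\xi/2$ on $\{\xi\ge10,\ |\xi+\eta|\le1\}$. By
Fatou's lemma,
\[
\liminf_{\eps\to0}\|K_i^-\|^2\gtrsim\int_{10}^\infty\xi^{-4H_i}\,\dd\xi .
\]
The right side is positive for $i=2$ and infinite for $i=1$. Thus
$\operatorname{Var}Z^\eps\to\infty$.

The variable $Y=Z^\eps-c_\eps$ lies in the Wiener chaoses of order at most
two, so $\E Y^4\le C(\E Y^2)^2$ with a universal $C$. Also
$\E Y^2\ge\operatorname{Var}Z^\eps$. The Paley--Zygmund inequality gives a
universal $c>0$ with
$\mathbb P(Y^2\ge\frac12\operatorname{Var}Z^\eps)\ge c$.
By~\eqref{eq:xconv} there is $L$ with
$\mathbb P(\|x^\eps\|_\infty>L)\le c/2$ for all $\eps$. Any
$\vp\in C_b^\infty$ equal to the identity on $[-L,L]$ then has the required
property.
\end{proof}

\end{document}
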